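# A pump–probe proof that a cubic wave equation determines a Hermitian connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oksanen and Zhang proved that the source-to-solution map of a cubic wave equation on a globally hyperbolic spacetime determines a Hermitian connection on the causal diamond, up to gauge. We give a short proof whose only asymptotic tool is geometric optics with real phases. The main observation is that the data determine the integral, along a light ray, of the inner product of a retarded and an advanced linear wave. Finite speed of propagation localizes this integral near a point. The proof works for every connected open observation set, and the connection need not be known there.

## 1. The theorem and what is new

Let $(M,g)$ be a globally hyperbolic Lorentzian manifold of dimension $1+n$, with $n\ge2$. Write $M=\mathbb R\times N$ and $g=-\beta\,dt^2+g_0$, where the level sets of $t$ are Cauchy hypersurfaces. A Hermitian connection on $M\times\mathbb C^m$ has the form $\nabla=d+A$, where $A$ is a smooth one-form with skew-Hermitian values. Put $P_A=(d+A)^*(d+A)$.

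Let $\mho\subset(0,T)\times N$ be a nonempty connected open set, and let
$$\mathbb D=J^+(\mho)\cap J^-(\mho).$$
A *source* is an element of $C_c^\infty(\mho;\mathbb C^m)$. For a small source $f$, set $L_Af=u|_\mho$, where $u$ is the unique solution of
$$P_Au+|u|^2u=f\quad\text{for }t<T,\qquad u=0\quad\text{for }t\le0. \tag{1}$$

**Theorem.** *Let $A$ and $B$ be Hermitian connections. Suppose that, for each source $f$, we have $L_A(\alpha f)=L_B(\alpha f)$ for all sufficiently small $\alpha>0$. Then there is $\varphi\in C^\infty(\mathbb D;U(m))$ such that $\varphi|_\mho=I$ and*
$$A=\varphi^{-1}d\varphi+\varphi^{-1}B\varphi\quad\text{on }\mathbb D .$$

### Previous results

Chen, Lassas, Oksanen and Paternain [CLOP] solved this problem in Minkowski space, using the higher-order linearization method of Kurylev, Lassas and Uhlmann [KLU]. Oksanen and Zhang [OZ, Theorem 1.1] treated all globally hyperbolic manifolds. Their theorem is the one above under two further assumptions: $\mho$ is a cylinder over a small ball, and $A=B$ on $\mho$.

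The proof in [OZ] is the only one I know in this geometric generality. It makes three conormal waves interact and computes the principal symbol of the resulting wave. It uses paired Lagrangian distributions, the product calculus of conormal distributions, half-density and Maslov bundles, and propagation of singularities. It also needs a linear relation among four null covectors, and a limit in which three of their directions merge.

Gaussian beams have replaced microlocal analysis in related problems. Feizmohammadi and Oksanen [FO] used them to recover a scalar potential, and St-Amant [S] used them to recover a connection in a Riemannian problem. That method works with complex phases and an oscillatory integral of four beams. The recent work [CLZ] on scalar nonlinearities combines both methods and assumes that there are no null cut points in $\mathbb D$.

### What is new

The main contribution is a proof that uses none of the microlocal tools above, no complex phases, no stationary phase, and no relation among four covectors. The wave interaction analysis is replaced by two short steps.

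1. **Pump (Proposition 5).** We insert the same beam into the cubic term twice, once conjugated. Its phase cancels, and summing over its polarizations removes its dependence on the connection. What remains is the integral of $\langle u,v\rangle$ along the beam's ray, where $u$ and $v$ are a retarded and an advanced linear wave. By causality, only a short piece of the ray contributes.
2. **Probe (Proposition 6).** We take $u$ and $v$ to be beams crossing that piece. Since it is one-dimensional, their phases can be made to agree on it exactly.

Thus no oscillatory integral is ever evaluated. The two extra assumptions of [OZ] also turn out to be unnecessary.

Several ingredients are borrowed. Testing against an advanced wave, and cutting off an approximate solution to obtain its source, follow [FO]. Obtaining a ray integral from two beams with cancelling phases is classical in linear inverse problems; see [RS]. Section 6 is a condensed form of the gauge argument in [CLOP, S, OZ]. All of these steps are proved below. We quote only the standard facts in Section 2.

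## 2. Notation and standard facts

The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first argument, and $(u,v)=\int_M\langle u,v\rangle\,dV_g$. The letter $C$ stands for either $A$ or $B$, and we sometimes omit it as a subscript. For $\xi\in T_yM$, put $\gamma_\xi(s)=\exp_y(s\xi)$. Fix a large integer $k>(n+1)/2$, so that $H^k_{\rm loc}(M)$ is an algebra of continuous functions.

The following facts also hold with time reversed.

**(C1)** The function $t$ increases strictly along future-directed causal curves. The sets $I^+(y)$ are open. Each of $x\le y\ll z$ and $x\ll y\le z$ implies $x\ll z$. If $K,K'$ are compact, then $J^+(K)$ is closed, and $J^+(K)\cap J^-(K')$ and $J^+(K)\cap\{t\le c\}$ are compact. See [O, Chapter 14] and [BGP, Appendix A.5]. In particular, $\mathbb D=I^+(\mho)\cap I^-(\mho)$ is open.

**(C2)** If the endpoints of a causal curve are not chronologically related, then the curve is an unbroken null geodesic up to parametrization. Moreover, none of its interior points is conjugate to its initial point [O, Propositions 10.46 and 10.48].

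**(C3)** The null cut function
$$\rho(\xi)=\sup\{s\ge0:\ \gamma_\xi(s)\text{ is defined and not chronologically related to }\gamma_\xi(0)\}$$
is lower semicontinuous on the bundle of nonzero null vectors [BEE, 9.33].

**(W)** The operator $P_C$ has retarded and advanced Green operators $G_C^+$ and $G_C^-$. For compactly supported $f$ and $h$,
$$PG^\pm f=G^\pm Pf=f,\qquad \operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f),\qquad (G^+f,h)=(f,G^-h).$$
By the energy estimate, $G^\pm:H^j_{\rm comp}\to H^{j+1}_{\rm loc}$ is continuous for all integers $j\ge0$. See [BGP, Section 3.4] and, for energy estimates, [BW].

From now on, $A$ and $B$ satisfy the hypothesis of the theorem.

## 3. An integral identity

**Lemma 1.** *We have $A=B$ on $\mho$. Moreover, let $f,h,p$ be sources, and put $u=G_C^+f$, $v=G_C^-h$ and $w=G_C^+p$. Then*
$$\int_M\Big(|w|^2\langle u,v\rangle+\langle u,w\rangle\langle w,v\rangle\Big)\,dV_g \tag{2}$$
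*is the same for $C=A$ and $C=B$.*

*Proof.* Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Consider the $H^k$ functions supported in the compact set $J^+(\operatorname{supp}f)\cap\{t\le T+1\}$. By (W), $Q(F)=\vartheta|G^+F|^2G^+F$ is a bounded cubic map of this space into itself. For small $\alpha$, the contraction principle gives a solution of $F=\alpha f-Q(F)$, with
$$F=\alpha f-\alpha^3Q(f)+O(\alpha^5).$$
Then $G^+F$ solves (1) with source $\alpha f$. Since $\vartheta=1$ on $\operatorname{supp}v$,
$$(L_C(\alpha f),h)=(F,v)=\alpha\,(u,h)-\alpha^3\int_M|u|^2\langle u,v\rangle\,dV_g+O(\alpha^5).$$
Both coefficients are therefore the same for $A$ and $B$.

The first coefficient gives $G_A^+f=G_B^+f$ on $\mho$. Take $f=P_A\psi$, where $\psi$ is any source. Then $G_B^+f=\psi$ on $\mho$, so $P_B\psi=P_A\psi$. The first-order part of $P_A-P_B$ is $-2g^{ij}(A_i-B_i)\partial_j$, and hence $A=B$ on $\mho$.

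In the second coefficient, replace $f$ by $f+cp$ with $c\in\mathbb C$. The integral becomes a polynomial in $c$ and $\bar c$, in which the coefficient of $c\bar c$ is (2). ∎

## 4. Rays and beams

Call a nonzero null vector $\xi$ *admissible* if $\gamma_\xi(1)\in\mho$ and $\rho(\xi)>1$. By (C3), the admissible vectors form an open subset of the null bundle.

An admissible $\xi\in T_yM$ is *incoming* if it is past-directed, and *outgoing* if it is future-directed. So light travels from $\mho$ to $y$ along an incoming ray, and from $y$ to $\mho$ along an outgoing ray.

**Lemma 2.** *At every $y\in\mathbb D$ there is an incoming vector and an outgoing vector.*

*Proof.* The connected set $\mho\setminus\{y\}$ meets both of the disjoint sets $I^+(y)$ and $I^-(y)$. It therefore contains a point $q\in\partial I^+(y)\subset J^+(y)\setminus I^+(y)$. By (C2), $q=\gamma_\eta(1)$ for a future-directed null vector $\eta\in T_yM$, and $\rho(\eta)\ge1$. Then $c\eta$ is outgoing for $c<1$ close to $1$. Reversing time gives an incoming vector. ∎

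Next we construct the classical null coordinates given by the light cones along a timelike curve.

**Lemma 3.** *Let $\xi$ be admissible. A neighbourhood of $\gamma_\xi([0,1])$ has coordinates $(s,z)\in(-2\delta,1+2\delta)\times Z$, with $\delta>0$ and $Z\subset\mathbb R^n$ a ball about $0$, in which*
$$\gamma_\xi(s)=(s,0),\qquad \operatorname{grad}z_1=\partial_s,\qquad g(\partial_s,\partial_s)=0 .$$

*Proof.* Write $\gamma=\gamma_\xi$, fix $1<\ell<\ell'<\rho(\xi)$, and put $q=\gamma(\ell)$. Choose a timelike curve $\mu(z_1)$ with $\mu(0)=q$ and $g(\dot\gamma(\ell),\dot\mu(0))=1$. The null vectors $V$ at $\mu(z_1)$ with $g(V,\dot\mu(z_1))=1$ form an $(n-1)$-sphere. Parametrize these spheres locally by $(z_2,\dots,z_n)$, obtaining a smooth family $V(z)$ with $V(0)=\dot\gamma(\ell)$. Set
$$\Psi(s,z)=\exp_{\mu(z_1)}\big((s-\ell)V(z)\big).$$

The $s$-curves are null geodesics, so
$$\partial_s\,g(\Psi_s,\Psi_{z_j})=\tfrac12\partial_{z_j}g(\Psi_s,\Psi_s)=0.$$
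Evaluating at $s=\ell$, we obtain for all $s$
$$g(\Psi_s,\Psi_s)=0,\qquad g(\Psi_s,\Psi_{z_1})=1,\qquad g(\Psi_s,\Psi_{z_j})=0\quad(j\ge2). \tag{3}$$

Let $0\le s\le1$ and $z=0$. By (C1) and (C2), applied to $\gamma|_{[s,\ell']}$, the points $\gamma(s)$ and $q$ are not conjugate. The vectors $\Psi_s,\Psi_{z_2},\dots,\Psi_{z_n}$ are the images under $d\exp_q$ of the independent vectors $V,(s-\ell)V_{z_2},\dots,(s-\ell)V_{z_n}$, so they are independent. By (3), $\Psi_{z_1}$ is not in their span.

Thus $d\Psi$ is invertible along the compact set $[0,1]\times\{0\}$, on which $\Psi$ is injective. Hence $\Psi$ is a diffeomorphism on a neighbourhood of that set. Finally, (3) says that $\partial_s$ is null and $g(\partial_s,\cdot)=dz_1$. ∎

We call this chart the *tube* of $\xi$. In it, write
$$dV_g=\kappa^2\,ds\,dz,\qquad\kappa>0.$$
Let $\Pi_C(s,z)\in U(m)$ be parallel transport along the $s$-curves, starting from $s=1$:
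$$\partial_s\Pi_C+C(\partial_s)\Pi_C=0,\qquad \Pi_C(1,z)=I. \tag{4}$$

**Lemma 4.** *Let $\xi$ be incoming. Suppose we are given*

- *an open neighbourhood $\mathcal O\subset\mho$ of $\gamma_\xi(1)$;*
- *a compact set $K\subset M$ with $\gamma_\xi(-\delta)\notin J^-(K)$;*
- *a smooth real function $\phi=\phi(z_1)$, defined near $0$, with $\phi'(0)\ne0$.*

*Then there are a neighbourhood $Z'\subset Z$ of $0$ and a real cutoff $\theta(s)$, equal to $1$ on $[-\delta,1]$, with the following property. For each $\chi\in C_c^\infty(Z')$ and $b\in\mathbb C^m$ there are sources $f_\lambda$ supported in $\mathcal O$ such that, for both $C=A$ and $C=B$,*
$$G_C^+f_\lambda=e^{i\lambda\phi}\,\theta(s)\chi(z)\,\kappa^{-1}\Pi_Cb+O(\lambda^{-1}) \tag{5}$$
*uniformly on $K$ as $\lambda\to\infty$. The leading term is extended by zero.*

*The same holds for outgoing $\xi$, with $J^+(K)$ and $G_C^-$ in place of $J^-(K)$ and $G_C^+$.*

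*Proof.* Choose $\tau\in(0,\delta)$ and $Z'$ so small that $\phi'\neq0$ on $Z'$ and the boxes
$$E=\{|s-1|<\tau\}\times Z',\qquad E'=\{|s+\delta|<\tau\}\times Z'$$
satisfy $E\subset\mathcal O$ and $E'\cap J^-(K)=\varnothing$. This is possible because $J^-(K)$ is closed. Choose $\theta\in C_c^\infty(-\delta-\tau,1+\tau)$ equal to $1$ on $[-\delta,1]$.

The field $X=\operatorname{grad}\phi=\phi'\partial_s$ is null, and $\operatorname{div}X=2\phi'\kappa^{-1}\partial_s\kappa$. The Leibniz rule gives
$$P(e^{i\lambda\phi}a)=e^{i\lambda\phi}(Pa-\lambda\mathcal Ta),\qquad
\mathcal Ta=i(2\nabla_X+\operatorname{div}X)a=2i\phi'\kappa^{-1}\nabla_{\partial_s}(\kappa a).$$
By (4), $a_0=\chi\kappa^{-1}\Pi_Cb$ satisfies $\mathcal Ta_0=0$. For $1\le j\le k+1$, define $a_j$ by the linear ordinary differential equation in $s$
$$\mathcal Ta_j=Pa_{j-1},\qquad a_j|_{s=1}=0 .$$
Each $a_j$ vanishes for $z\notin\operatorname{supp}\chi$. Since $A=B$ on $E$, induction on $j$ shows that $a_j|_E$ does not depend on $C$.

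Put $U=e^{i\lambda\phi}\sum_{j=0}^{k+1}\lambda^{-j}a_j$. Then $\theta U$ has compact support, and
$$P(\theta U)=f_\lambda+f'_\lambda+R_\lambda,\qquad R_\lambda=\lambda^{-k-1}\theta e^{i\lambda\phi}Pa_{k+1}.$$
Here $f_\lambda$ and $f'_\lambda$ are the parts of $[P,\theta]U$ in $s\ge1$ and $s\le-\delta$, respectively. The three terms behave as follows.

- The term $f_\lambda$ is supported in $E$, so it does not depend on $C$.
- The term $f'_\lambda$ is supported in $E'$, so $G^+f'_\lambda=0$ on $K$.
- The term $R_\lambda$ has fixed compact support and is $O(\lambda^{-1})$ in $H^k$. So $G^+R_\lambda=O(\lambda^{-1})$ uniformly on $K$.

Applying $G^+$ gives $G^+f_\lambda=\theta U+O(\lambda^{-1})$ on $K$, which proves (5). The outgoing case follows by reversing time. ∎

## 5. Pump and probe

**Proposition 5 (pump).** *Let $\zeta$ be incoming, let $\gamma=\gamma_\zeta$, and let $0<\varepsilon\le\delta$, with $\delta$ from the tube of $\zeta$. Let $f$ and $h$ be sources supported, respectively, in*
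$$\mathcal O_-=\mho\setminus J^-(\gamma(\varepsilon)),\qquad \mathcal O_+=\mho\setminus J^+(\gamma(-\varepsilon)).$$
*Then*
$$\int_{-\varepsilon}^{\varepsilon}\langle G_A^+f,G_A^-h\rangle(\gamma(s))\,ds=\int_{-\varepsilon}^{\varepsilon}\langle G_B^+f,G_B^-h\rangle(\gamma(s))\,ds. \tag{6}$$

*Proof.* Put $u_C=G_C^+f$, $v_C=G_C^-h$ and $D=\langle u_A,v_A\rangle-\langle u_B,v_B\rangle$. For every source $p$, the integrand of (2) is supported in the compact set
$$K=J^+(\operatorname{supp}f)\cap J^-(\operatorname{supp}h).$$
Since $\gamma$ is past-directed, the support assumptions give
$$\gamma(s)\notin J^+(\operatorname{supp}f)\ \text{ for }s\ge\varepsilon,\qquad \gamma(s)\notin J^-(\operatorname{supp}h)\ \text{ for }s\le-\varepsilon .$$
Hence $D(\gamma(s))=0$ for $|s|\ge\varepsilon$, and $\gamma(-\delta)\notin J^-(K)$.

Apply Lemma 4 to $\zeta$ and this $K$, with $\mathcal O=\mho$, $\phi=z_1$ and real $\chi$. Let $b$ run through an orthonormal basis $b_1,\dots,b_m$, and call the resulting waves $w_1,\dots,w_m$. The vectors $\Pi_Cb_j$ form an orthonormal basis at every point of the tube. So (5) gives, uniformly on $K$,
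$$\sum_{j=1}^m\Big(|w_j|^2\langle u_C,v_C\rangle+\langle u_C,w_j\rangle\langle w_j,v_C\rangle\Big)
=(m+1)\,\theta^2\chi^2\kappa^{-2}\langle u_C,v_C\rangle+O(\lambda^{-1}).$$

The sources of the $w_j$ do not depend on $C$. By Lemma 1, neither does the integral of the left side. Let $\lambda\to\infty$ with $f$ and $h$ fixed, and use $dV_g=\kappa^2\,ds\,dz$. We get
$$\int\chi(z)^2\left(\int\theta(s)^2D(s,z)\,ds\right)dz=0 .$$
This holds for every real $\chi\in C_c^\infty(Z')$, so the inner integral, which is continuous in $z$, vanishes at $z=0$. Since $D(\cdot,0)$ is supported in $[-\varepsilon,\varepsilon]$, and $\theta=1$ wherever $D(\cdot,0)\neq0$ after choosing the tube with $\delta\le1$, this is (6). ∎

We always take tubes with $\delta\le1$, as we may. For admissible $\xi\in T_yM$, let $\Pi_C^\xi$ denote parallel transport for $C$ along $\gamma_\xi$ from $\gamma_\xi(1)$ to $y$. In the tube of $\xi$, this is $\Pi_C(0,0)$.

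**Proposition 6 (probe).** *If $\xi_-\in T_yM$ is incoming and $\xi_+\in T_yM$ is outgoing, then*
$$(\Pi_A^{\xi_+})^{-1}\Pi_A^{\xi_-}=(\Pi_B^{\xi_+})^{-1}\Pi_B^{\xi_-}. \tag{7}$$

*Proof.* Admissibility is an open condition and $n\ge2$. So there is an incoming $\zeta\in T_yM$ proportional to neither $\xi_-$ nor $\xi_+$. Put $\gamma=\gamma_\zeta$. For small $\varepsilon>0$, let $K=\gamma([-\varepsilon,\varepsilon])$, and let $\mathcal O_\pm$ be the open sets of Proposition 5. We mark objects belonging to the tubes of $\xi_\pm$ with the index $\pm$, and check the three hypotheses of Lemma 4.

*The neighbourhoods.* We claim that $\gamma_{\xi_\pm}(1)\in\mathcal O_\pm$. Suppose that $\gamma_{\xi_+}(1)\in J^+(\gamma(-\varepsilon))$. Follow $\gamma$ from $y$ to $\gamma(-\varepsilon)$, continue causally to $\gamma_{\xi_+}(1)$, and then follow $\gamma_{\xi_+}$ to a parameter $\ell\in(1,\rho(\xi_+))$. By (C2), this curve is a single null geodesic. It ends along $\gamma_{\xi_+}$, so it coincides with $\gamma_{\xi_+}|_{[0,\ell]}$. But it leaves $y$ in the direction $-\zeta$, a contradiction. The argument for $\xi_-$ is the time reverse.

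*The compact set.* We have
$$t(\gamma_{\xi_+}(-\delta_+))<t(y)<t(\gamma_{\xi_-}(-\delta_-)).$$
Hence $\gamma_{\xi_\pm}(-\delta_\pm)\notin J^\pm(K)$ for small $\varepsilon$. For small $\varepsilon$, the set $K$ also lies in both tubes, in the parts where $-\delta_\pm<s_\pm<1$. The cutoffs $\theta_\pm$ then equal $1$ on $K$.

*The phases.* The function $s\mapsto z_1^\pm(\gamma(s))$ vanishes at $0$. Its derivative there is $g(\xi_\pm,\zeta)$, which is nonzero because non-proportional null vectors are never orthogonal. Let $\phi_\pm$ be its local inverse. For small $\varepsilon$,
$$\phi_-\big(z_1^-(\gamma(s))\big)=s=\phi_+\big(z_1^+(\gamma(s))\big),\qquad |s|\le\varepsilon. \tag{8}$$

Now apply Lemma 4 to $\xi_\pm$, with arbitrary $b_\pm\in\mathbb C^m$ and with $\chi_\pm\ge0$, $\chi_\pm(0)=1$. Insert the resulting sources into (6). By (8), the phases cancel. Letting $\lambda\to\infty$ gives
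$$\int_{-\varepsilon}^{\varepsilon}\left[\frac{\chi_-\chi_+}{\kappa_-\kappa_+}\Big(\langle\Pi_A^-b_-,\Pi_A^+b_+\rangle-\langle\Pi_B^-b_-,\Pi_B^+b_+\rangle\Big)\right](\gamma(s))\,ds=0 .$$
The weight $\chi_-\chi_+/(\kappa_-\kappa_+)$ is nonnegative, and it is positive at $y$. The difference in parentheses is continuous and independent of $\varepsilon$. Divide by the integral of the weight and let $\varepsilon\to0$. The difference then vanishes at $y$ for all $b_\pm$, which is (7) by unitarity. ∎

## 6. Proof of the theorem

For admissible $\xi$, put
$$W(\xi)=\Pi_B^\xi(\Pi_A^\xi)^{-1}\in U(m).$$
By (7), $W(\xi_-)=W(\xi_+)$ whenever $\xi_-$ is incoming and $\xi_+$ is outgoing at the same point. By Lemma 2, both kinds of vector exist at each $y\in\mathbb D$. So $W$ takes a single value on all admissible vectors at $y$. Call this value $\varphi(y)$.

*Smoothness.* Extend an admissible vector at $y$ to a smooth null vector field $Y$ near $y$. By openness, $Y$ is admissible near $y$. There $\varphi=W\circ Y$, which is smooth because solutions of ordinary differential equations depend smoothly on parameters.

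*Normalization.* Let $y\in\mho$ and let $\xi\in T_yM$ be admissible. For small $c>0$, the vector $c\xi$ is admissible and $\gamma_{c\xi}([0,1])\subset\mho$. Since $A=B$ on $\mho$, we get $\varphi(y)=W(c\xi)=I$.

*The gauge equation.* Let $y\in\mathbb D$ and let $\xi\in T_yM$ be admissible. For small $|s|$, the vector $(1-s)\dot\gamma_\xi(s)$ is admissible, and its ray ends at the same point $\gamma_\xi(1)$. So, in the tube of $\xi$,
$$\varphi(\gamma_\xi(s))=\Pi_B(s,0)\,\Pi_A(s,0)^{-1}.$$
Differentiating at $s=0$ and using (4), we find
$$d\varphi(\xi)=\varphi A(\xi)-B(\xi)\varphi .$$
The admissible vectors at $y$ form a nonempty open subset of the null cone. Since $n\ge2$, they span $T_yM$. Therefore $d\varphi=\varphi A-B\varphi$ on $\mathbb D$, that is,
$$A=\varphi^{-1}d\varphi+\varphi^{-1}B\varphi .\qquad\blacksquare$$
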